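\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Cat}{Cat}
\numberwithin{equation}{section}

\title[Log-Concavity and Hessenberg Varieties]{Failure of Log-Concavity for the\\ Betti Numbers of Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Mari and Shayman proved that the generalized Eulerian numbers, which count permutations of $[n]$ by inversions of distance at most $d$, form a unimodal sequence. For $d=1$ and $d=n-1$ the sequence is classically known to be log-concave. We show that there is a constant $c>0$ such that it is not log-concave whenever $2\le d\le cn$, and that the number of indices at which log-concavity fails tends to infinity as $d/n\to0$. These numbers are the Betti numbers of certain regular semisimple Hessenberg varieties. We also show that the Betti numbers fail to be log-concave for almost all Hessenberg functions.
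\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1988, De Mari and Shayman \cite{DS} introduced the \emph{generalized Eulerian numbers}. For a permutation $\sigma\in\mathfrak S_n$, a \emph{$d$-inversion} is a pair of positions $i<j\le i+d$ with $\sigma(i)>\sigma(j)$. Write $\inv_d(\sigma)$ for the number of $d$-inversions, and let
\begin{equation}
b_k(n,d)=\#\{\sigma\in\mathfrak S_n:\inv_d(\sigma)=k\}.
\end{equation}
De Mari and Shayman identified these numbers with the even Betti numbers of a smooth projective variety and deduced from the hard Lefschetz theorem that they are unimodal in $k$. B\'ona \cite{Bona} and Pike \cite{Pike} later proved central limit theorems for them.

De Mari--Procesi--Shayman \cite{DPS} extended the geometric interpretation. A \emph{Hessenberg function} is a weakly increasing map $h:[n]\to[n]$ with $h(i)\ge i$. Let
\begin{equation}
\inv_h(\sigma)=\#\{(i,j): i<j\le h(i),\ \sigma(i)>\sigma(j)\},
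\qquad
b_k(h)=\#\{\sigma:\inv_h(\sigma)=k\}.
\end{equation}
Then $b_k(h)$ is the $2k$-th Betti number of the regular semisimple Hessenberg variety of $h$, and the sequence $(b_k(h))_k$ is again symmetric and unimodal. The choice $h(i)=\min(i+d,n)$ gives $b_k(n,d)$.

A sequence $(b_k)$ is \emph{log-concave} if $b_k^2\ge b_{k-1}b_{k+1}$ for all $k$. For positive sequences this is the standard strengthening of unimodality \cite{Stanley}. It holds at both ends of the family $b_k(n,d)$. When $d=1$ we get the Eulerian numbers, whose generating polynomial has only real roots. When $d=n-1$ we get the Mahonian numbers, whose generating polynomial is a product of $q$-integers. This paper concerns what happens in between.

\begin{question}\label{q:main}
For which $n$ and $d$ is the sequence $(b_k(n,d))_k$ log-concave? How often is $(b_k(h))_k$ log-concave?
\end{question}

The closest earlier work is on the chromatic quasisymmetric function $X_G(\mathbf x,q)$ of Shareshian--Wachs \cite{SW}, where $G$ is the unit interval graph of $h$. The polynomial $\sum_k b_k(h)q^k$ is the coefficient of $x_1x_2\cdots x_n$ in $X_G(\mathbf x,q)$. Abreu--Nigro \cite{AN} conjectured that the coefficients of $X_G(\mathbf x,q)$ in the elementary basis are log-concave polynomials in $q$. Kafidov \cite{Kafidov} recently proved low-rank abelian cases of their conjecture and found a counterexample to the general statement. Neither result decides Question~\ref{q:main}, because log-concavity is not preserved by taking sums or summands.

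We do not know of a formally stated conjecture for the Betti numbers themselves. For fixed $d\ge2$ and large $n$, a failure of log-concavity follows from a short count, which may well have been noticed before (see Example~\ref{ex:easy}). That count stops working once $d$ is of order $\sqrt{n/\log n}$. Our first theorem shows that the failure persists until $d$ is a constant fraction of $n$. This range is the largest possible up to the constant, since the case $d=n-1$ is log-concave.

\begin{theorem}\label{thm:band}
For every positive integer $R$ there is a constant $c>0$ with the following property. If $2\le d\le cn$, then there are at least $R$ indices $k$ such that
\begin{equation}
b_k(n,d)^2<b_{k-1}(n,d)\,b_{k+1}(n,d).
\end{equation}
\end{theorem}

Our second theorem answers the second part of Question~\ref{q:main}.

\begin{theorem}\label{thm:random}
The proportion of Hessenberg functions $h:[n]\to[n]$ for which $(b_k(h))_k$ is log-concave tends to $0$ as $n\to\infty$.
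\end{theorem}

The reason for Theorem~\ref{thm:band} is as follows. A permutation with few $d$-inversions consists of a few nearly increasing stretches. Allowing the values of $\rho$ stretches to interleave multiplies the number of permutations by about $\rho^n$ and costs $(\rho-1)\binom{d+1}{2}$ inversions. We weight $\sigma$ by $q^{\inv_d(\sigma)}$, with $q$ chosen so that two consecutive values of $\rho$ receive the same weight, and show that the weighted sequence has two peaks with an exponentially deep valley between them. Exponential weighting and the resulting picture of two coexisting phases are standard in large deviation theory and statistical mechanics. The main work is the upper bound needed in the valley.

We do not answer the first part of Question~\ref{q:main} completely: the range $cn<d<n-1$ is left open, and we make no attempt to optimize $c$.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and collects elementary facts. In Section~\ref{sec:lower}, we construct the permutations that form the peaks. In Section~\ref{sec:upper}, we describe the structure of a permutation with $O(d^2)$ $d$-inversions and derive the upper bound. Section~\ref{sec:band} combines the two bounds to prove Theorem~\ref{thm:band}. Section~\ref{sec:random} contains the proof of Theorem~\ref{thm:random}, which is independent of Sections~\ref{sec:lower}--\ref{sec:band}.

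\section{Preliminaries}\label{sec:prelim}

Write $[j]_q=1+q+\dots+q^{j-1}$ and $[j]_q!=[1]_q[2]_q\cdots[j]_q$. Let $\inv(\pi)$ denote the usual inversion number, so that $\sum_{\pi\in\mathfrak S_j}q^{\inv(\pi)}=[j]_q!$. Note that $[j]_q!$ is coefficientwise at most $(1-q)^{-j}$. All logarithms are natural.

\subsection{Log-Concavity}

Let $h$ be a Hessenberg function, and let $E=\sum_i(h(i)-i)$. Exchanging two consecutive values of a permutation changes $\inv_h$ by at most one. The identity has $\inv_h=0$ and its reverse has $\inv_h=E$. Hence $b_k(h)>0$ exactly when $0\le k\le E$. We say $k$ is a \emph{failure} if $b_k^2<b_{k-1}b_{k+1}$.

\begin{lemma}\label{lem:valley}
Let $b_k=b_k(h)$.
\begin{enumerate}
\item If $(b_k)$ is log-concave, then $b_k\le b_0(b_1/b_0)^k$ for all $k\ge1$.
\item Suppose $q>0$ and $k^-<k<k^+$ satisfy $b_kq^k<\min(b_{k^-}q^{k^-},\,b_{k^+}q^{k^+})$. Then there is a failure strictly between $k^-$ and $k^+$.
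\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the ratios $b_{j+1}/b_j$ weakly decrease for $0\le j\le E$. In (2), we have $0\le k^-<k^+\le E$. If there were no failure in between, then $j\mapsto\log(b_jq^j)$ would be concave on $[k^-,k^+]$ and would attain its minimum at an endpoint.
\end{proof}

Throughout the paper, we write
\begin{equation}
D=\binom{d+1}{2}.
\end{equation}
This is the largest number of pairs at distance at most $d$ that can straddle a given gap between two positions. We have $d^2/2\le D\le d^2$, and $D\ge3$ when $d\ge2$.

\begin{exmp}\label{ex:easy}
Let $d\ge2$. Then $b_0(n,d)=1$ and $b_1(n,d)=n-1$. Indeed, if $(j,j+1)$ is the only $d$-inversion of $\sigma$, then comparing the pairs at distance two shows that $\sigma$ is an adjacent transposition. On the other hand, each of the $2^n-n$ permutations with at most one descent has at most $D$ $d$-inversions. By Lemma~\ref{lem:valley}(1), log-concavity implies
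\begin{equation}
2^n-n\le\sum_{k=0}^{D}(n-1)^k.
\end{equation}
For $d=2$ and $n=10$ this reads $1014\le820$, so $(b_k(10,2))_k$ is not log-concave. The test gives no information once $D\log(n-1)\ge n\log2$.
\end{exmp}

\subsection{Asymptotic Notation}

In Sections~\ref{sec:lower}--\ref{sec:band}, we assume $d\ge2$ and write $b_k$ for $b_k(n,d)$. There, $o(n)$ denotes a quantity of absolute value at most $\varepsilon(d/n)\,n$, where $\varepsilon(x)\to0$ as $x\to0$. The function $\varepsilon$ and all constants in $O(\cdot)$ may depend on the parameters declared to be fixed, but on nothing else. Since $d\ge2$, making $d/n$ small also makes $n$ large. Thus $\log n$, $d$, and $d\log(n/d)$ are all $o(n)$. In particular, for fixed $A$, the number of subsets of $[n]$ with at most $Ad$ elements is $e^{o(n)}$.

\subsection{Exponential Weights}

Fix $0<\beta\le\log2$, and set
\begin{equation}\label{eq:params}
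t=\frac{\beta n}{D},\qquad q=e^{-t},\qquad m=\frac{n}{e^t-1},\qquad \Lambda=(1-q)^{-n}.
\end{equation}
Here $m$ is the mean of a sum of $n$ independent geometric random variables with ratio $q$. The following Chernoff bound is uniform in $t$, which lets us treat all $d$ at once.

\begin{lemma}\label{lem:chernoff}
For $|\eta|\le1/2$,
\begin{equation}\label{eq:mgf}
\bigl(1-e^{-(1+\eta)t}\bigr)^{-n}\le\Lambda\exp(-\eta tm+2\eta^2n).
\end{equation}
Consequently,
\begin{equation}\label{eq:tail}
\sum_{\substack{y\ge0\\|y-m|\ge D/4}}\binom{n+y-1}{y}q^y\le2\Lambda e^{-\beta^2n/128}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi(u)=-\log(1-e^{-u})$. Then $\psi'(u)=-1/(e^u-1)$, and for $u\ge t/2$,
\begin{equation}
\psi''(u)=\frac1{4\sinh^2(u/2)}\le\frac1{u^2}\le\frac4{t^2}.
\end{equation}
Taylor's theorem at $t$ gives \eqref{eq:mgf}.

Now let $\eta=\beta/16$. For $y\ge m+D/4$, we have $q^y\le e^{-(1-\eta)ty}e^{-\eta t(m+D/4)}$. For $y\le m-D/4$, we have $q^y\le e^{-(1+\eta)ty}e^{\eta t(m-D/4)}$. By \eqref{eq:mgf} and the identity $tD=\beta n$, each of the two tails is at most
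\begin{equation}
\Lambda\exp(-\eta\beta n/4+2\eta^2n)=\Lambda e^{-\beta^2n/128},
\end{equation}
which proves \eqref{eq:tail}.
\end{proof}

\section{Permutations with Interleaved Stretches}\label{sec:lower}

In this section, we construct many permutations whose number of $d$-inversions is known exactly. Fix a positive integer $\rho$, and assume $n\ge2\rho d$.

\begin{defin}\label{def:family}
Divide $[n]$ into $\rho$ intervals whose sizes differ by at most one. The first $d$ positions of an interval form its \emph{head}, the last $d$ form its \emph{tail}, and the others form its \emph{body}. Divide each body into sets of $d$ consecutive positions and at most one shorter set. Call these sets, together with the heads and tails, the \emph{cells}. Let $\mathcal S_\rho$ be the set of permutations obtained as follows.
\begin{enumerate}
\item Assign the smallest $\rho d$ values to the heads and the largest $\rho d$ values to the tails, in increasing order from left to right.
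\item Distribute the other values among the bodies in any way, writing each body in increasing order.
\item Rearrange the values within each cell in any way.
\end{enumerate}
\end{defin}

\begin{exmp}
For $n=10$, $d=2$, and $\rho=2$, steps (1) and (2) can produce
\begin{equation}
1\ 2\ 5\ 7\ 8\ \big|\ 3\ 4\ 6\ 9\ 10.
\end{equation}
Its $2$-inversions are given by the $D=3$ pairs of values $(7,3)$, $(8,3)$, and $(8,4)$.
\end{exmp}

\begin{lemma}\label{lem:family}
Let $F(z)=\prod_{I}[\,|I|\,]_z!$, where the product is over the cells. Then
\begin{equation}
\sum_{\sigma\in\mathcal S_\rho}z^{\inv_d(\sigma)}=N_\rho\,z^{(\rho-1)D}F(z),
\end{equation}
where $N_\rho\ge\rho^{\,n-2\rho d}(n+1)^{-\rho}$.
\end{lemma}
\begin{proof}
Two positions in different cells of one interval never form an inversion. Two positions in the same cell are at distance at most $d$. A pair at distance at most $d$ that meets two intervals joins a tail to the next head, so it is an inversion, and there are $(\rho-1)D$ such pairs. This gives the formula, with $N_\rho$ the number of choices in step (2).

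The sizes of the bodies differ by at most one. Hence $N_\rho$ is the largest of the at most $(n+1)^\rho$ multinomial coefficients whose sum is $\rho^{\,n-2\rho d}$.
\end{proof}

\begin{proposition}\label{prop:lower}
Fix $\rho$ and $\beta$, and use the notation of \eqref{eq:params}. If $d/n$ is small enough, then there is an integer $k$ with $|k-m-(\rho-1)D|<D/4$ such that
\begin{equation}
b_kq^k\ge\Lambda\,\bigl(\rho e^{-(\rho-1)\beta}\bigr)^ne^{-o(n)}.
\end{equation}
\end{proposition}
\begin{proof}
We have
\begin{equation}
-\sum_{j\ge1}\log(1-q^j)=\sum_{s\ge1}\frac1{s(e^{st}-1)}\le\frac{\pi^2}{6t}.
\end{equation}
There are at most $n/d+\rho$ cells, and $(n/d+\rho)/t=O(d)$. Therefore,
\begin{equation}
F(q)=\Lambda\prod_I\prod_{j=1}^{|I|}(1-q^j)\ge\Lambda e^{-O(d)}.
\end{equation}
Write $F(z)=\sum_yf_yz^y$, so that $f_y\le\binom{n+y-1}{y}$. By \eqref{eq:tail}, once $d/n$ is small, the terms with $|y-m|\ge D/4$ contribute at most half of $F(q)$. As $F$ has at most $n^2$ terms, there is some $y$ with $|y-m|<D/4$ and $f_yq^y\ge\Lambda e^{-o(n)}$.

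Let $k=(\rho-1)D+y$. Lemma~\ref{lem:family} gives $b_k\ge N_\rho f_y$, and the claim follows from $q^D=e^{-\beta n}$.
\end{proof}

\section{Permutations with Few $d$-Inversions}\label{sec:upper}

The goal of this section is the following upper bound, which says that the permutations of Section~\ref{sec:lower} are essentially the only ones.

\begin{proposition}\label{prop:upper}
Fix a positive integer $K$ and a real number $0<\delta<1$. Let $0\le k\le KD$, and choose a real number $0<u_\rho\le2n/D$ for each integer $1\le\rho\le64K+1$. Then
\begin{equation}
b_k\le e^{o(n)}\max_{1\le\rho\le64K+1}\ \rho^n\,\frac{\exp\bigl(u_\rho(k-(\rho-1)(1-\delta)D)\bigr)}{(1-e^{-u_\rho})^{n}}.
\end{equation}
\end{proposition}

For the rest of the section, $\sigma$ is a permutation with $\inv_d(\sigma)=k\le KD$.

\subsection{Blocks and Segments}

Let $\ell=\lceil d/4\rceil$. Divide $[n]$ into consecutive \emph{blocks} $I_1,\dots,I_p$. All have size $\ell$ except the last, whose size is between $\ell$ and $2\ell-1$. Since $4\ell-3\le d\le4\ell$, the following hold.
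\begin{itemize}
\item Each block has between $d/4$ and $d$ elements.
\item Positions in the same block or in consecutive blocks are at distance at most $d$.
\item Positions at distance at most $d$ lie in blocks whose indices differ by at most $4$.
\end{itemize}

\begin{defin}
The \emph{median} $\mu_j$ is the $\lceil|I_j|/2\rceil$-th smallest value of $\sigma$ on $I_j$. Set $\mu_0=0$ and $\mu_{p+1}=n+1$. An index $j$ is a \emph{drop} if $\mu_j>\mu_{j+1}$. Cutting the list of blocks at the drops divides it into \emph{segments}, along which the medians increase. A position $x\in I_j$ is \emph{regular} if $\mu_{j-1}<\sigma(x)<\mu_{j+1}$, and is \emph{irregular} otherwise.
\end{defin}

\begin{lemma}\label{lem:structure}
There are at most $64K+1$ segments and at most $16Kd$ irregular positions. Every inversion between two regular positions of the same segment is a $d$-inversion.
\end{lemma}
\begin{proof}
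Each block $I_j$ has at least $d/8$ values that are at most $\mu_j$, and at least $d/8$ values that are at least $\mu_j$. Hence a drop $j$ yields at least $d^2/64$ $d$-inversions between $I_j$ and $I_{j+1}$. As $k\le Kd^2$, there are at most $64K$ drops.

An irregular position $x\in I_j$ satisfies $\sigma(x)>\mu_{j+1}$ or $\sigma(x)<\mu_{j-1}$, so it belongs to at least $d/8$ $d$-inversions. Thus there are at most $16k/d\le16Kd$ irregular positions.

Finally, let $x\in I_j$ and $y\in I_{j'}$ be regular positions of one segment with $j'\ge j+2$. Then $\sigma(x)<\mu_{j+1}\le\mu_{j'-1}<\sigma(y)$. So an inversion between regular positions of one segment lies in one block or in two consecutive blocks.
\end{proof}

\subsection{The Cost of Interleaving}

Let $B'=\lceil32K/\delta\rceil$ and $B=4B'$.

\begin{defin}
Consider a segment with blocks $I_a,\dots,I_b$. If $b-a\ge2B$, its \emph{range} is the interval of values $[\mu_{a+B},\mu_{b-B}]$. Otherwise its range is empty. The segment is \emph{active} at $\theta\in[n]$ if $\theta$ lies in its range.

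Given $\theta$, call a position $x$ \emph{high} if $\sigma(x)>\theta$ and \emph{low} otherwise. Let $N(\theta)$ be the number of pairs $x<y\le x+d$ with $x$ high and $y$ low. All of these pairs are $d$-inversions.
\end{defin}

\begin{lemma}\label{lem:cost}
If $\rho$ segments are active at $\theta$, then $N(\theta)\ge(\rho-1)(1-\delta)D$.
\end{lemma}
\begin{proof}
Let $I_a,\dots,I_b$ be an active segment. A regular position in its first $B$ blocks has value less than $\mu_{a+B}\le\theta$, so it is low. A regular position in its last $B$ blocks has value greater than $\mu_{b-B}\ge\theta$, so it is high. These two zones are disjoint, and each consists of at least $B'd$ consecutive positions.

Consider two consecutive active segments. Let $U$ be the last zone of the first one, and let $V$ be the first zone of the second one. For $1\le s\le d$, each residue class modulo $s$ has at least $B'$ positions in $U$ and at least $B'$ positions in $V$. By Lemma~\ref{lem:structure}, all but at most $16Kd/B'$ of these classes contain a regular position in $U$ and a regular position in $V$.

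In such a class, a high position of $U$ precedes a low position of $V$. Somewhere between the two, the class therefore contains a high position $x$ such that $x+s$ is low. Summing over $s$, we find at least
\begin{equation}
\sum_{s=1}^d\Bigl(s-\frac{16Kd}{B'}\Bigr)\ge D-\frac{32KD}{B'}\ge(1-\delta)D
\end{equation}
pairs counted by $N(\theta)$ between the start of $U$ and the end of $V$. The $\rho-1$ pairs of consecutive active segments give disjoint sets of such pairs.
\end{proof}

Let $\rho(\sigma)$ be the largest number of segments active at a single value, or $1$ if no segment is ever active. Fix a value $\theta$ at which the number of active segments is largest. In all cases, $\rho(\sigma)\le64K+1$ and
\begin{equation}\label{eq:cost}
N(\theta)\ge(\rho(\sigma)-1)(1-\delta)D.
\end{equation}
We next remove a small set of positions that accounts for all of these inversions.

\begin{lemma}\label{lem:exceptional}
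There is a set $X\subseteq[n]$ with $|X|=O(d)$ that contains every irregular position and has the following property. If $\pi_1,\dots,\pi_g$ are the patterns of $\sigma$ on the segments after the positions in $X$ are deleted, then
\begin{equation}\label{eq:budget}
\inv(\pi_1)+\dots+\inv(\pi_g)\le k-(\rho(\sigma)-1)(1-\delta)D.
\end{equation}
\end{lemma}
\begin{proof}
Call $0\le j\le p$ a \emph{crossing} if exactly one of $\mu_j$ and $\mu_{j+1}$ exceeds $\theta$. The sequence $\mu_0,\dots,\mu_{p+1}$ consists of $g$ increasing runs, so there are at most $2g$ crossings. Let $X$ consist of the irregular positions and of all blocks $I_i$ such that $|i-j|\le2$ for some crossing $j$. Then $|X|\le16Kd+10gd=O(d)$.

We claim that every pair $(x,y)$ counted by $N(\theta)$ meets $X$. We may assume that $x\in I_i$ and $y\in I_{i'}$ are regular, where $i\le i'\le i+4$. Then
\begin{equation}
\mu_{i+1}>\sigma(x)>\theta\ge\sigma(y)>\mu_{i'-1}.
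\end{equation}
Hence there is a crossing $j$ with $i-1\le j\le i+2$, and so $x\in X$.

By Lemma~\ref{lem:structure}, each inversion of each $\pi_a$ comes from a $d$-inversion of $\sigma$. By the claim, this $d$-inversion is not counted by $N(\theta)$. Now \eqref{eq:budget} follows from \eqref{eq:cost}.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\rho$, and write $u=u_\rho$ and $y_0=k-(\rho-1)(1-\delta)D$. We count the permutations with $\inv_d(\sigma)=k$ and $\rho(\sigma)=\rho$. Such a permutation is determined by the following data.
\begin{enumerate}
\item The drops, the ranges of the segments, and the set $X$.
\item The values of $\sigma$ on $X$.
\item The patterns $\pi_1,\dots,\pi_g$.
\item For each value not taken on $X$, the segment in which it is taken.
\end{enumerate}

There are $e^{o(n)}$ choices in (1) and at most $n^{|X|}$ choices in (2). The data in (1) determine the sizes $n_a$ of the patterns, which add up to $n-|X|$. By \eqref{eq:budget}, the number of choices in (3) is at most
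\begin{equation}
e^{uy_0}\prod_{a=1}^g[n_a]_{e^{-u}}!\le e^{uy_0}(1-e^{-u})^{-(n-|X|)}.
\end{equation}

For (4), call a value \emph{stray} if it is taken at a position outside $X$ and does not lie in the range of the segment containing that position. In a segment $I_a,\dots,I_b$, a regular position in a block $I_j$ with $a+B<j<b-B$ has its value in $[\mu_{a+B},\mu_{b-B}]$. Hence there are at most $g(2B+2)d=O(d)$ stray values. They can be chosen, together with their segments, in $e^{o(n)}$ ways. Every other value in (4) belongs to a segment that is active at that value, which leaves at most $\rho$ options. So there are at most $e^{o(n)}\rho^n$ choices in (4).

Since $1-e^{-u}\le u\le2n/D$ and $|X|=O(d)$, we have
\begin{equation}
n^{|X|}(1-e^{-u})^{|X|}\le\Bigl(\frac{4n^2}{d^2}\Bigr)^{O(d)}=e^{o(n)}.
\end{equation}
Multiplying the four bounds gives $e^{o(n)}\rho^ne^{uy_0}(1-e^{-u})^{-n}$. Summing over the at most $64K+1$ values of $\rho$ completes the proof.
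\end{proof}

\section{Generalized Eulerian Numbers}\label{sec:band}

We now choose $\beta$ so that $r$ and $r+1$ interleaved stretches carry the same weight. Fix a positive integer $r$, let $\beta=\log(1+1/r)$, and define $t,q,m,\Lambda$ by \eqref{eq:params}. Let
\begin{equation}
w(\rho)=\rho e^{-(\rho-1)\beta}.
\end{equation}
Since $w(\rho+1)/w(\rho)=(1+1/\rho)/(1+1/r)$, the maximum of $w$ over the positive integers is $w(r)=w(r+1)$. Put $M=\Lambda\,w(r)^n$.

\begin{lemma}\label{lem:dip}
Let $k$ be an integer nearest to $m+(r-\frac12)D$. Then
\begin{equation}
b_kq^k\le M\exp\bigl(-\beta^2n/144+o(n)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
As $D\ge3$, rounding moves $k$ by at most $D/6$. Therefore,
\begin{equation}\label{eq:between}
m+(r-1)D+\frac D3\le k\le m+rD-\frac D3.
\end{equation}
We have $m\le n/t=D/\beta\le(r+1)D$, so $k\le KD$ for $K=2r+1$.

Let $\eta=\beta/12$. Put $\eta_\rho=-\eta$ for $\rho\le r$, and put $\eta_\rho=\eta$ for $\rho\ge r+1$. By \eqref{eq:between}, for every $\rho\ge1$,
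\begin{equation}\label{eq:gain}
\eta_\rho\,t\,\bigl(k-(\rho-1)D-m\bigr)\le-\frac{\eta tD}{3}=-\frac{\eta\beta n}{3}.
\end{equation}
Apply Proposition~\ref{prop:upper} with $u_\rho=(1+\eta_\rho)t\le2n/D$ and $\delta=\beta^2/(144\cdot128K)$. Multiply the term indexed by $\rho$ by $q^k=e^{-tk}$. By \eqref{eq:mgf}, the result is at most
\begin{equation}
\Lambda\,w(\rho)^n\exp\Bigl(\eta_\rho t\bigl(k-(\rho-1)D-m\bigr)+2\eta^2n+u_\rho(\rho-1)\delta D\Bigr).
\end{equation}
Here $u_\rho(\rho-1)\delta D\le128K\delta n=\beta^2n/144$. Using \eqref{eq:gain}, the exponent is at most
\begin{equation}
\Bigl(-\frac1{36}+\frac1{72}+\frac1{144}\Bigr)\beta^2n=-\frac{\beta^2n}{144}.
\end{equation}
Since $w(\rho)\le w(r)$, the lemma follows.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:band}]
For every positive integer $R$ there is a constant $c>0$ such that $(b_k(n,d))_k$ has at least $R$ failures whenever $2\le d\le cn$.
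\end{theorem}
\begin{proof}
Fix $r$, and write $m_r$ for the corresponding value of $m$. Proposition~\ref{prop:lower}, applied with $\rho=r$ and with $\rho=r+1$, gives integers $k^-$ and $k^+$ such that
\begin{equation}
|k^--m_r-(r-1)D|<\frac D4,\qquad |k^+-m_r-rD|<\frac D4,\qquad b_{k^\pm}q^{k^\pm}\ge Me^{-o(n)}.
\end{equation}
By \eqref{eq:between}, the integer $k$ of Lemma~\ref{lem:dip} satisfies $k^-<k<k^+$. Once $d/n$ is small enough in terms of $r$, that lemma shows that $b_kq^k$ is smaller than both $b_{k^-}q^{k^-}$ and $b_{k^+}q^{k^+}$. By Lemma~\ref{lem:valley}(2), there is then a failure in the interval
\begin{equation}
J_r=\bigl(m_r+(r-\tfrac54)D,\ m_r+(r+\tfrac14)D\bigr).
\end{equation}

As $r$ increases, $\beta$ decreases and $m_r$ increases. Hence $J_1,J_3,\dots,J_{2R-1}$ are pairwise disjoint. Choose $c$ small enough for these $R$ values of $r$.
\end{proof}

\begin{remark}
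The hypothesis $d\ge2$ is used in \eqref{eq:between}. When $d=1$ we have $D=1$, so there need not be an integer between the two peaks. This is consistent with the log-concavity of the Eulerian numbers.
\end{remark}

The proof requires $d/n$ to be small, and we do not know where the failures stop.

\begin{question}
Is there a constant $c^*<1$ such that $(b_k(n,d))_k$ is log-concave whenever $d\ge c^*n$?
\end{question}

\section{Almost All Hessenberg Functions}\label{sec:random}

In this section, we prove Theorem~\ref{thm:random}. Let $h$ be a Hessenberg function on $[n]$, and write $b_k=b_k(h)$. Call a pair $(i,l)$ with $i<l\le h(i)$ an \emph{edge}. For $1\le j<n$, let $\cut(j)$ be the number of edges $(i,l)$ with $i\le j<l$.

\begin{lemma}\label{lem:b1}
Let $2\le J\le n/2$, and suppose $\cut(j)\ge2$ for all $J\le j\le n-J$. Then $b_0+b_1\le n^{2J}$.
\end{lemma}
\begin{proof}
Let $J\le j\le n-J$. Since $h$ is weakly increasing and $\cut(j)\ge2$, the pair $(j,j+1)$ is an edge, and so is at least one of $(j-1,j+1)$ and $(j,j+2)$.

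Suppose $\inv_h(\sigma)\le1$. Then $\sigma$ has at most one descent on the positions $J,\dots,n-J+1$. If it has a descent at $j$, then $(j,j+1)$ is its only inverted edge, so $\sigma(j-1)<\sigma(j+1)$ or $\sigma(j)<\sigma(j+2)$. In all cases, $\sigma$ becomes increasing on $J,\dots,n-J+1$ after one position is deleted. Thus $\sigma$ is determined by that position, its value, and the values at the $2J-2$ outer positions.
\end{proof}

\begin{lemma}\label{lem:test}
Let $1\le j<n$, and let $C$ be a positive integer with $\cut(j)\le C$. If $(b_k)$ is log-concave, then
\begin{equation}
\binom nj\le(C+1)(b_0+b_1)^{C}.
\end{equation}
\end{lemma}
\begin{proof}
There are $\binom nj$ permutations that increase on $1,\dots,j$ and on $j+1,\dots,n$. Each of them has $\inv_h\le C$. Since $b_0\ge1$, Lemma~\ref{lem:valley}(1) gives $b_k\le(b_0+b_1)^C$ for all $0\le k\le C$.
\end{proof}

We use the usual bijection between Hessenberg functions and Dyck paths of length $2n$. The path of $h$ has up steps $U_1,\dots,U_n$ and down steps $V_1,\dots,V_n$, each numbered from left to right, and $U_{h(i)}$ is the last up step before $V_i$. Let $y_s$ be the height after $s$ steps. Just before $U_{j+1}$, the height is
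\begin{equation}\label{eq:height}
\#\{i\le j:h(i)>j\}\le\cut(j).
\end{equation}

\begin{lemma}\label{lem:smallcut}
Suppose $y_s\le H$ for all $s\le\tau$. If $j\ge1$, $2(j+H)\le\tau$, and $j+H\le n$, then $\cut(j)\le H^2$.
\end{lemma}
\begin{proof}
The steps $U_{j+1}$ and $U_{j+H}$ are among the first $\tau$ steps. By the description of the height before $U_{j+1}$, at most $H$ indices $i\le j$ satisfy $h(i)>j$.

If $h(j)\ge j+H$, then $V_j$ comes after $U_{j+H}$, and the height just after $U_{j+H}$ is at least $H+1$. This is impossible. Hence $h(i)\le h(j)<j+H$ for all $i\le j$, and each such $i$ lies in fewer than $H$ of the edges counted by $\cut(j)$.
\end{proof}

We recall two classical results about the simple symmetric random walk $(S_s)_{s\ge0}$ with $S_0=0$.

\begin{theorem}\cite{Pitman}\label{thm:pitman}
Let $Y_s=2\max_{i\le s}S_i-S_s$. For each nonnegative path $y_0=0,y_1,\dots,y_\tau$ with steps $\pm1$, the probability that $Y_s=y_s$ for all $s\le\tau$ is $2^{-\tau}(y_\tau+1)$.
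\end{theorem}

\begin{theorem}\cite{Chung}\label{thm:chung}
Almost surely,
\begin{equation}
\liminf_{\tau\to\infty}\sqrt{\frac{\log\log\tau}{\tau}}\ \max_{s\le\tau}|S_s|=\frac{\pi}{\sqrt8}.
\end{equation}
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:random}]
Let $h$ be a uniformly random Hessenberg function on $[n]$. The probability that $(b_k(h))_k$ is log-concave tends to $0$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Let $\varepsilon>0$. We first control $b_0+b_1$. If $\cut(j)\le1$, then by \eqref{eq:height} the path passes through $(2j,0)$ or $(2j-1,1)$. In terms of the Catalan numbers, this has probability at most
\begin{equation}
\frac{\Cat_j(\Cat_{n-j}+\Cat_{n-j+1})}{\Cat_n}=O\bigl(\min(j,n-j)^{-3/2}\bigr).
\end{equation}
So we can fix $J\ge2$ such that, for all large $n$, the hypothesis of Lemma~\ref{lem:b1} holds with probability at least $1-\varepsilon$.

Next we find a small cut. The number of nonnegative paths of length $L\equiv y\pmod2$ from height $y$ to height $0$ is $\frac{y+1}{L+1}\binom{L+1}{(L-y)/2}$. Thus, for fixed $\tau$, the probability that the Dyck path begins with a given nonnegative path $y_0,\dots,y_\tau$ tends to $2^{-\tau}(y_\tau+1)$ as $n\to\infty$. This is the law of the process $Y$ in Theorem~\ref{thm:pitman}.

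Since $Y_s\le3\max_{i\le s}|S_i|$, Theorem~\ref{thm:chung} shows that almost surely some $\tau\ge1$ satisfies $16J(\max_{s\le\tau}Y_s)^2\le\tau$. Hence there is a fixed $T$ such that, for all large $n$, with probability at least $1-\varepsilon$ there is some $1\le\tau\le T$ with
\begin{equation}\label{eq:flat}
16JH^2\le\tau,\qquad\text{where }H=\max_{s\le\tau}y_s\ge1.
\end{equation}

Suppose both events occur, and let $j=\lfloor\tau/4\rfloor$. By \eqref{eq:flat}, we have $\tau\ge32$ and $H\le\tau/4$. It follows that $2(j+H)\le\tau$ and $j>\tau/8\ge2JH^2$. Lemma~\ref{lem:smallcut} gives $\cut(j)\le H^2$. If $(b_k)$ were log-concave, then Lemmas~\ref{lem:b1} and \ref{lem:test} would give
\begin{equation}
\binom nj\le(H^2+1)\,n^{2JH^2}\le(T+1)\,n^{j-1}.
\end{equation}
As $j\le T$, this is false for all $n$ large enough in terms of $T$. So for large $n$, the probability of log-concavity is at most $2\varepsilon$.
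\end{proof}

\begin{remark}
The Hessenberg variety of $h$ is connected exactly when $h(i)>i$ for all $i<n$. The proportion of such functions is $\Cat_{n-1}/\Cat_n>1/4$, so Theorem~\ref{thm:random} also holds within this class.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} A.~Abreu and A.~Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A \textbf{180} (2021), 105407.

\bibitem{Bona} M.~B\'ona, \emph{Generalized descents and normality}, Electron. J. Combin. \textbf{15} (2008), Note 21.

\bibitem{Chung} K.~L.~Chung, \emph{On the maximum partial sums of sequences of independent random variables}, Trans. Amer. Math. Soc. \textbf{64} (1948), 205--233.

\bibitem{DPS} F.~De Mari, C.~Procesi, and M.~A.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem{DS} F.~De Mari and M.~A.~Shayman, \emph{Generalized Eulerian numbers and the topology of the Hessenberg variety of a matrix}, Acta Appl. Math. \textbf{12} (1988), 213--235.

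\bibitem{Kafidov} B.~Kafidov, \emph{Log-concavity of elementary coefficients for low-rank abelian Hessenberg graphs, with a counterexample in general}, arXiv:2607.20595 (2026).

\bibitem{Pike} J.~Pike, \emph{Convergence rates for generalized descents}, Electron. J. Combin. \textbf{18} (2011), Paper 236.

\bibitem{Pitman} J.~W.~Pitman, \emph{One-dimensional Brownian motion and the three-dimensional Bessel process}, Adv. in Appl. Probab. \textbf{7} (1975), 511--526.

\bibitem{SW} J.~Shareshian and M.~L.~Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem{Stanley} R.~P.~Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576} (1989), 500--535.

\end{thebibliography}

\end{document}
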